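\documentclass[12pt]{amsart}
\usepackage{latexsym, amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Pseudo-umbilical biminimal submanifolds]
{A short proof that pseudo-umbilical biminimal submanifolds of codimension two have constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2026, Maeta proved that a connected pseudo-umbilical $\lambda$-biminimal submanifold $M^m$ $(m\geq3)$ of $\mathbb{E}^{m+2}$ is either minimal or minimal in a hypersphere, together with a corresponding theorem for $\lambda=0$ in constant sectional curvature $c$. His proof rests on a long polynomial elimination and on resultants. We give a short proof of both theorems, in which the elimination is replaced by two first integrals and elementary differential inequalities. The exceptional dimension four needs no separate treatment, and the argument applies whenever $c\geq0$ or $\lambda\geq mc$.
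\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A submanifold $M^m$ of a Euclidean space is called biharmonic if its mean curvature vector ${\bf H}$ satisfies $\Delta{\bf H}=0$. Chen's conjecture \cite{Chen1988} asserts that such a submanifold is minimal. For hypersurfaces, it was settled in 2026 by Abraham and by Fu, Hong, and Yang (see \cite{FHY2026a} and the references therein).

In higher codimension, one of the first classes to be studied was that of pseudo-umbilical submanifolds, which are defined by $A_{\bf H}=|{\bf H}|^2{\rm Id}$. Dimitri\'c \cite{Dimitric1989} proved the conjecture for them when $m\neq4$. His argument uses the tangential part of the biharmonic equation, which gives no information when $m=4$.

Maeta \cite{Maeta2026} settled the case $m=4$ in codimension two by using only the normal part. Let $N^n(c)$ be a Riemannian manifold of constant sectional curvature $c$, and let $\lambda\in\mathbb{R}$. Following Loubeau and Montaldo \cite{LM2008}, we call $M^m\subset N^n(c)$ {\em $\lambda$-biminimal} if
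\begin{equation}\label{bimin}
\Delta^\perp{\bf H}-\sum_{i=1}^mB(A_{\bf H}e_i,e_i)+mc{\bf H}=\lambda{\bf H}.
\end{equation}
Here $B$ is the second fundamental form, $A_\eta$ is the shape operator of a normal vector $\eta$, $\{e_i\}$ is an orthonormal tangent frame, and $\Delta^\perp={\rm tr}\,(\nabla^\perp)^2$. The purpose of this paper is to give a short proof of the following two theorems of Maeta.

\begin{theorem}[\cite{Maeta2026}]\label{main}
A connected pseudo-umbilical $\lambda$-biminimal submanifold $M^m$ of $\mathbb{E}^{m+2}$ with $m\geq3$ has constant mean curvature. Either $M$ is minimal, or $\lambda<0$, $|{\bf H}|^2=-\lambda/m$, and $M$ is a minimal submanifold of a hypersphere of radius $\sqrt{-m/\lambda}$.
\end{theorem}

\begin{theorem}[\cite{Maeta2026}]\label{sub}
A connected pseudo-umbilical $0$-biminimal submanifold $M^m$ of $N^{m+2}(c)$ with $m\geq3$ has constant mean curvature. Either $M$ is minimal, or $c>0$, $\nabla^\perp{\bf H}=0$, and $|{\bf H}|^2=c$. If the ambient space is the unit sphere, then in the second case $M$ is a minimal submanifold of a small hypersphere of radius $1/\sqrt2$.
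\end{theorem}

Since biharmonic submanifolds are $0$-biminimal, Theorem \ref{sub} contains the four-dimensional result.

\begin{corollary}[\cite{Maeta2026}]
A connected pseudo-umbilical biharmonic submanifold $M^4$ of $N^6(c)$ has constant mean curvature, and it is minimal if $c\leq0$.
\end{corollary}

The proof in \cite{Maeta2026} reduces the problem to a system of ODEs with one algebraic constraint. It then differentiates the constraint three times and shows that a resultant is not the zero polynomial. This is done in four cases, according to whether $m=4$ and whether $c=0$. Classification theorems of Chen and Oniciuc are used to finish the proof.

Our idea is as follows. We arrive at the same system directly from the Gauss and Codazzi equations, without constructing a warped product. We never differentiate the constraint. Instead, we continue the solution in the direction in which $|{\bf H}|$ decreases. Two first integrals show that it exists for all positive time and is bounded. The constraint then forces either a positive function to become negative or a bounded function to grow linearly. This proves at once that ${\bf H}$ is parallel, so no classification theorem is needed. Apart from the fundamental equations of submanifolds, we use only basic ODE theory.

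The ODE system in Section \ref{odes} is due to Maeta, and we keep his notation up to signs. The local structure in Lemma \ref{structure} goes back to Otsuki \cite{Otsuki1969} and to Chen and Yano \cite{CY1973}. The method of continuing a constrained analytic system to its maximal interval is taken from Fu, Hong, and Yang \cite{FHY2026a,FHY2026b}, who credit Abraham with a related monotonicity argument. The first integral \eqref{I1} also has counterparts in their papers. They treat biharmonic hypersurfaces and, for $c\leq0$, biharmonic submanifolds with parallel ${\bf H}/|{\bf H}|$ and biharmonic surfaces in $N^4(c)$ with flat normal bundle; the last case is also handled by two first integrals and a monotone quantity. Those theorems do not cover the present setting and are not used here. Our contribution is the argument of Section \ref{cont}, which applies this method to Maeta's system for both signs of $\lambda-mc$.

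\section{Preliminaries}

Let ${\bf x}:M^m\rightarrow N^{m+2}(c)$, $m\geq3$, be a pseudo-umbilical $\lambda$-biminimal submanifold. Set
\[
f=|{\bf H}|,\qquad \mu=\lambda-mc.
\]
Since $A_{\bf H}=f^2{\rm Id}$, equation \eqref{bimin} becomes
\begin{equation}\label{eq}
\Delta^\perp{\bf H}=(mf^2+\mu){\bf H}.
\end{equation}

On $\{f>0\}$, complete $\xi={\bf H}/f$ to a local orthonormal normal frame $\{\xi,\nu\}$, and write $A=A_\nu$. Then $A_\xi=f\,{\rm Id}$ and ${\rm tr}\,A=m\langle{\bf H},\nu\rangle=0$. There is a 1-form $\alpha$ with
\[
\nabla^\perp_X\xi=\alpha(X)\nu,\qquad \nabla^\perp_X\nu=-\alpha(X)\xi.
\]
The Codazzi equation says that $(\nabla_XA_\eta)Y-A_{\nabla^\perp_X\eta}Y$ is symmetric in $X$ and $Y$ for every normal field $\eta$. For $\eta=\xi$ and $\eta=\nu$, this gives
\begin{align}
(Xf)Y-\alpha(X)AY&=(Yf)X-\alpha(Y)AX,\label{C1}\\
(\nabla_XA)Y+f\alpha(X)Y&=(\nabla_YA)X+f\alpha(Y)X.\label{C2}
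\end{align}
Let $U$ be the open subset of $\{f>0\}$ on which $\nabla^\perp\xi\neq0$. Our goal is to show that $U$ is empty.

\begin{lemma}\label{structure}
Suppose that $U\neq\emptyset$. On some nonempty open set $V\subset U$, for a suitable choice of $\nu$, there are a unit vector field $e$ and smooth functions $a>0$, $b>0$, and $\sigma$ such that, for all $Y\perp e$,
\begin{gather*}
\alpha(e)=a,\qquad \alpha(Y)=0,\qquad f'=-ab,\qquad Yf=0,\\
Ae=(m-1)be,\qquad AY=-bY,\\
\nabla_ee=0,\qquad \nabla_Ye=\sigma Y,\qquad b'=af-m\sigma b.
\end{gather*}
Here a prime denotes differentiation along $e$.
\end{lemma}

\begin{proof}
On a nonempty open subset of $U$ where $\nu$ is defined, set
\[
a=|\alpha|,\qquad e=\alpha^\sharp/a,\qquad b=-f'/a,\qquad \mathcal{D}=e^\perp.
\]
Since $\mathcal{D}$ has rank $m-1\geq2$, we may apply \eqref{C1} to linearly independent $X,Y\in\mathcal{D}$. This gives $Yf=0$ for all $Y\in\mathcal{D}$. Taking $X=e$ in \eqref{C1}, we then get $AY=-bY$. As $A$ is symmetric and trace-free, $AZ=b(m\langle Z,e\rangle e-Z)$ for every tangent vector $Z$. Hence
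\[
(\nabla_XA)Z=(Xb)\big(m\langle Z,e\rangle e-Z\big)
+mb\big(\langle Z,\nabla_Xe\rangle e+\langle Z,e\rangle\nabla_Xe\big).
\]
For $X,Y\in\mathcal{D}$, the $\mathcal{D}$-component of \eqref{C2} is therefore $(Xb)Y=(Yb)X$, so that $Yb=0$. For $X=e$ and $Y\in\mathcal{D}$, equation \eqref{C2} now reads
\begin{equation}\label{C3}
(af-b')Y+mb\langle Y,\nabla_ee\rangle e=mb\nabla_Ye.
\end{equation}

If $b$ vanished identically, then \eqref{C3} would give $af=0$, which is false. Thus $b$ has a fixed sign on some nonempty open set $V$. Replacing $\nu$ by $-\nu$ preserves $a$ and reverses $e$ and $b$, so we may take $b>0$ on $V$. Both $\nabla_ee$ and $\nabla_Ye$ lie in $\mathcal{D}$, because $|e|=1$. Hence the two components of \eqref{C3} give $\nabla_ee=0$ and $\nabla_Ye=\sigma Y$, where $\sigma=(af-b')/(mb)$.
\end{proof}

\section{ODEs along the integral curves}\label{odes}

The Gauss equation and \eqref{eq} give three further relations.

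\begin{proposition}\label{pode}
Set $h=ab/f$. On $V$, we have
\begin{equation}\label{S}
\left\{
\begin{aligned}
f'&=-ab=-hf,\\
b'&=af-m\sigma b,\\
a'&=a\{2h-(m-1)\sigma\},\\
\sigma'&=(m-1)b^2-f^2-\sigma^2-c,
\end{aligned}
\right.
\end{equation}
and
\begin{equation}\label{K}
m\sigma h=2a^2+2h^2+mf^2+\mu.
\end{equation}
\end{proposition}

\begin{proof}
The first two equations are in Lemma \ref{structure}. Let $Y$ be a local unit section of $\mathcal{D}$. Since $\nabla_ee=0$, the field $[Y,e]=\sigma Y-\nabla_eY$ lies in $\mathcal{D}$. Hence
\[
R(Y,e)e=-\nabla_e(\sigma Y)-\sigma[Y,e]=-(\sigma'+\sigma^2)Y.
\]
We have $B(e,e)=f\xi+(m-1)b\nu$, $B(Y,Y)=f\xi-b\nu$, and $B(e,Y)=0$. Thus the Gauss equation gives
\[
-(\sigma'+\sigma^2)=c+f^2-(m-1)b^2,
\]
which is the fourth equation.

Next, $\nabla^\perp_Y{\bf H}=0$, $\nabla^\perp_e{\bf H}=a(f\nu-b\xi)$, and $\langle\nabla_YY,e\rangle=-\sigma$. By the first two equations,
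\[
\nabla^\perp_e(f\nu-b\xi)=(m\sigma b-2af)\xi-2ab\nu.
\]
Therefore
\begin{align*}
\Delta^\perp{\bf H}
&=\nabla^\perp_e\nabla^\perp_e{\bf H}+(m-1)\sigma\nabla^\perp_e{\bf H}\\
&=\{a'+(m-1)\sigma a\}(f\nu-b\xi)+a(m\sigma b-2af)\xi-2a^2b\nu.
\end{align*}
By \eqref{eq}, the $\nu$-component vanishes. This means $a'+(m-1)\sigma a=2ah$, which is the third equation. The $\xi$-component is then $f(m\sigma h-2h^2-2a^2)$, and comparison with \eqref{eq} gives \eqref{K}.
\end{proof}

\section{Continuation}\label{cont}

We recall two standard facts about a real analytic vector field on an open set $\Omega\subset\mathbb{R}^n$ (cf. Sections 2.6 and 4.1 in \cite{Teschl2012}). Its integral curves are real analytic, and a maximal integral curve whose forward part lies in a compact subset of $\Omega$ is defined for all positive time.

\begin{proposition}\label{pkey}
Assume that $c\geq0$ or $\mu\geq0$. Then \eqref{S} and \eqref{K} have no common solution on an open interval with $f,a,b>0$.
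\end{proposition}

\begin{proof}
Suppose that there is such a solution, defined near $s=0$. With $h=ab/f$, the system \eqref{S} is a real analytic vector field on the half-space $\{(f,b,a,\sigma)\in\mathbb{R}^4\mid f>0\}$. Extend the solution to its maximal forward interval $[0,T)$. By the identity theorem, \eqref{K} holds on all of $[0,T)$. Only the solution of the ODE is extended here, not the submanifold.

Set $\varphi(s)=\exp\int_0^s\sigma$. From \eqref{S}, we read off
\begin{align*}
(\sigma^2+f^2+b^2+c)'&=-2\sigma(\sigma^2+f^2+b^2+c),\\
(af^2)'&=-(m-1)\sigma af^2.
\end{align*}
Hence there are constants $k\in\mathbb{R}$ and $C>0$ such that
\begin{align}
\sigma^2+f^2+b^2+c&=k\varphi^{-2},\label{I1}\\
af^2&=C\varphi^{1-m}.\notag
\end{align}
The second equation of \eqref{S} now becomes
\begin{equation}\label{mono}
(\varphi^mb)'=\varphi^maf=\frac{C\varphi}{f}>0.
\end{equation}
Thus $a,b>0$ on $[0,T)$, and $f$ is decreasing. By \eqref{I1} and \eqref{mono},
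\begin{equation}\label{bound}
0<b(0)^2\leq(\varphi^mb)^2\leq|k|\varphi^{2m-2}+|c|\varphi^{2m}.
\end{equation}
Consequently, $\varphi\geq\varphi_0$ for some constant $\varphi_0>0$. Then $\sigma$, $f$, and $b$ are bounded by \eqref{I1}. The functions $a$ and $h$ are also bounded, because \eqref{K} gives
\[
2a^2+h^2\leq m\sigma h-h^2+|\mu|\leq\frac{m^2\sigma^2}{4}+|\mu|.
\]
Since $f'=-hf$, the function $f$ is bounded away from zero on bounded intervals. It follows that $T=\infty$. We now distinguish two cases.

\medskip
\noindent{\it The case $\mu\geq0$.}
Set $p=b/f>0$, so that $h=ap$. By \eqref{S} and then \eqref{K},
\[
p'=a(1+p^2)-m\sigma p=-a(1+p^2)-\frac{mf^2+\mu}{a}\leq-a-\frac{f^2}{a}.
\]
In particular, $(\ln f)'=-ap\geq pp'$, and integration gives
\[
f\geq\delta:=f(0)\exp\big(-p(0)^2/2\big)>0.
\]
Hence $p'\leq-2f\leq-2\delta$ on $[0,\infty)$. This contradicts $p>0$.

\medskip
\noindent{\it The case $\mu<0$ and $c\geq0$.}
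By \eqref{mono}, $(\varphi^mb)'\geq C\varphi_0/f(0)$. Thus $\varphi^mb\to\infty$ as $s\to\infty$, and \eqref{bound} shows that $\varphi\to\infty$. Since $c\geq0$, it follows from \eqref{I1} that $\sigma\to0$ and $f\to0$. As $h$ is bounded, $\sigma h\to0$, and \eqref{K} gives $a^2+h^2\to-\mu/2$. On the other hand, differentiating $h=ab/f$ by means of \eqref{S}, we find
\[
h'=a^2+3h^2-(2m-1)\sigma h.
\]
Hence $\liminf_{s\to\infty}h'\geq-\mu/2>0$. This contradicts the boundedness of $h$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Both theorems are consequences of the following statement.

\begin{proposition}\label{parallel}
Let $M^m$ $(m\geq3)$ be a connected pseudo-umbilical $\lambda$-biminimal submanifold of $N^{m+2}(c)$, where $c\geq0$ or $\lambda\geq mc$. Then either $M$ is minimal, or
\[
\nabla^\perp{\bf H}=0\quad\text{and}\quad |{\bf H}|^2=c-\frac{\lambda}{m}>0
\]
everywhere on $M$.
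\end{proposition}

\begin{proof}
If $U$ were nonempty, then Proposition \ref{pode}, restricted to an integral curve of $e$ in $V$, would contradict Proposition \ref{pkey}. Hence $\alpha=0$ on $\{f>0\}$. On this open set, \eqref{C1} gives $df=0$. Thus $\nabla^\perp{\bf H}=0$ there, and \eqref{eq} gives $f^2=-\mu/m$. The continuous function $f^2$ therefore takes no values on $M$ other than $0$ and $-\mu/m=c-\lambda/m$. Since $M$ is connected, $f$ is constant, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{parallel} with $c=0$, and suppose that $M$ is not minimal. Then $\nabla^\perp{\bf H}=0$ and $f^2=-\lambda/m>0$, so $\lambda<0$. For every tangent vector $X$, the Weingarten formula gives
\[
X\big({\bf x}+f^{-2}{\bf H}\big)=X-f^{-2}A_{\bf H}X=0.
\]
Hence ${\bf x}+f^{-2}{\bf H}$ is a constant point ${\bf x}_0$, and $M$ lies in the hypersphere with center ${\bf x}_0$ and radius $1/f=\sqrt{-m/\lambda}$. The mean curvature vector of $M$ in this hypersphere is the component of ${\bf H}$ tangent to the hypersphere. It vanishes, because ${\bf H}=f^2({\bf x}_0-{\bf x})$ is radial.
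\end{proof}

\section{Proof of Theorem \ref{sub}}

For $\lambda=0$, the hypothesis of Proposition \ref{parallel} holds for every $c$. Hence either $M$ is minimal, or $\nabla^\perp{\bf H}=0$ and $|{\bf H}|^2=c>0$.

Suppose that the second case occurs in the unit sphere $\mathbb{S}^{m+2}\subset\mathbb{E}^{m+3}$. The Euclidean derivative of ${\bf H}$ along a tangent vector $X$ is $-A_{\bf H}X=-X$. Hence ${\bf x}_0={\bf x}+{\bf H}$ is constant, with $|{\bf x}_0|^2=2$ and $\langle{\bf x},{\bf x}_0\rangle=1$. Thus $M$ lies in a hyperplane at distance $1/\sqrt2$ from the origin, which cuts out a small hypersphere of radius $1/\sqrt2$. The vector ${\bf H}={\bf x}_0-{\bf x}$ is normal to this hypersphere, so $M$ is minimal in it. \qed

\begin{remark}
Proposition \ref{parallel} also covers $c>0$ with any $\lambda$, and $c<0$ with any $\lambda\geq mc$, whereas the theorems of \cite{Maeta2026} assume $c=0$ or $\lambda=0$. We make no claim in the remaining range $c<0$, $\lambda<mc$, which lies outside both theorems.
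\end{remark}

\end{document}
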